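\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\chara}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[An exact formula for chordal graphs]{An exact formula for the regularity of binomial edge ideals of chordal graphs}
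\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Castelnuovo--Mumford regularity of the binomial edge ideal of every chordal graph in terms of the minimal separators of its induced subgraphs. For a strongly chordal graph the answer is purely combinatorial: it is the largest value of the number of cut vertices plus the number of components of an induced subgraph without isolated vertices. For an interval graph it is the largest number of edges of an induced disjoint union of paths. For split graphs we recover the regularity of an arbitrary bipartite edge ideal, so the regularity of a chordal graph can depend on the field. We also classify the chordal graphs whose regularity equals the number of maximal cliques.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Binomial edge ideals go back to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and, independently, to Ohtani \cite{O}. Given a graph $G$ on $V=\{1,\ldots,n\}$ and a field $\KK$, put $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The \emph{binomial edge ideal} $J_G\subseteq S$ is generated by the binomials $f_{ij}=x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$. A central problem about these ideals is to read off from $G$ the \emph{Castelnuovo--Mumford regularity}
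\[
\reg S/J_G=\max\{j-i:\beta_{i,j}(S/J_G)\neq0\};
\]
see \cite{JK} for a survey.

Most general results are bounds. Matsuda and Murai \cite{MM} proved $\mathcal L(G)\le\reg S/J_G\le n-1$, where $\mathcal L(G)$ adds up the lengths of longest induced paths in the components of $G$. Saeedi Madani and Kiani \cite{SK1} proposed the upper bound $c(G)$, the number of maximal cliques. It was established for chordal graphs by Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK1} and by Kumar \cite{Ku1}, and then for all graphs in \cite{RSK2}. Further upper bounds appear in \cite{ERT,L2}. The graphs with $\mathcal L(G)=c(G)$ were classified in \cite{RSK1} in the chordal case, and in \cite{EEH} in general.

Much less is known about exact values. For the monomial edge ideal of a chordal graph, the regularity of the quotient is the induced matching number \cite{HVT}. On the binomial side, Ene and Zarojanu \cite{EZ} showed that $\reg S/J_G=\mathcal L(G)$ for closed graphs. For a connected block graph, Herzog and Rinaldo \cite{HR} bounded the regularity from below by the number of cut vertices plus one. Mascia and Rinaldo \cite{MR} computed it by applying this bound to the components of a suitable induced subgraph, and LaClair \cite{L1} described it by systems of induced paths. Kumar \cite{Ku2} extended the lower bound to generalized block graphs. There is also a formula of \`Alvarez Montaner \cite{AM} for all graphs, in terms of the cohomology of a poset of prime ideals. To our knowledge, no formula in terms of the graph was available for chordal graphs, or even for interval graphs.

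In this paper we give such a formula for all chordal graphs. Let $R=\KK[z_1,\ldots,z_n]$. For an induced subgraph $H$ of $G$, let $k(H)$ be the number of its components with at least two vertices. Let $M_H\subseteq R$ be generated by the monomials $\prod_{v\in\Sigma}z_v$, where $\Sigma$ is a minimal vertex separator of a component of $H$. We prove that, over every field,
\begin{equation}\label{eq:intro}
\reg S/J_G=\max_{H}\ \{k(H)+\pd R/M_H\}\qquad\text{for every chordal graph }G,
\end{equation}
where $H$ runs through the induced subgraphs of $G$. The formula fails for every cycle of length at least four, so chordal graphs form the largest hereditary class on which it holds. For strongly chordal graphs it becomes
\begin{equation}\label{eq:intro2}
\reg S/J_G=\max_{H}\ \{k(H)+\cut(H)\},
\end{equation}
where $\cut(H)$ counts the cut vertices of $H$. This class contains closed graphs, block graphs, generalized block graphs and interval graphs. By \cite{LMMP} it also contains all graphs for which $S/J_G$ is Koszul. The algebraic term in \eqref{eq:intro} cannot be avoided in general, because we find a chordal graph whose regularity depends on the characteristic. Whether the regularity of $J_G$ can depend on the characteristic was left open in \cite{BMSW}.

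Section \ref{preliminaries} collects the facts we need on clique trees and regularity. Section \ref{main} proves \eqref{eq:intro} as Theorem \ref{principal}. The upper bound comes from deleting or contracting one edge of a clique tree at a time, and the main difficulty is to find an edge at which nothing is lost (Proposition \ref{safe}). The section closes with the classification of chordal graphs with $\reg S/J_G=c(G)$. In Section \ref{classes} we prove \eqref{eq:intro2} and then treat interval graphs and split graphs.

\section{Preliminaries}\label{preliminaries}

All graphs are finite and simple. We write $G[U]$ for the subgraph induced on $U\subseteq V$. We call $U$ connected if $G[U]$ is connected, and the components of $U$ are the vertex sets of the components of $G[U]$. We put $k(U)=k(G[U])$. A vertex is \emph{free} if it lies in only one maximal clique. For $A\subseteq V$ we set $z_A=\prod_{v\in A}z_v$ and $\pp_A=(z_v:v\in A)\subseteq R$.

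A graph is \emph{chordal} if it has no induced cycle of length at least four. A connected graph $G$ is chordal if and only if it has a \emph{clique tree} \cite{BP}. This is a tree $\cT$ whose \emph{nodes} are the maximal cliques of $G$, such that for each vertex $v$ the nodes containing $v$ form a subtree $\cT_v$. For a connected set $Q$, the union $\cT(Q)=\bigcup_{v\in Q}\cT_v$ is a subtree. Distinct components of a set $U$ have disjoint subtrees. Every leaf of $\cT$ contains a free vertex.

For an edge $e$ of $\cT$, let $\Sigma_e$ be the intersection of its two end nodes. The sets $\Sigma_e$ are exactly the minimal vertex separators of $G$ \cite{BP}. They are nonempty cliques and contain no free vertex. When $e$ is given a direction, $\cT_e^-$ and $\cT_e^+$ denote the components of $\cT-e$ containing its tail and its head, and
\[
V_e^{\pm}=\{v\in V:\cT_v\subseteq\cT_e^{\pm}\}.
\]
Then $V=V_e^-\sqcup\Sigma_e\sqcup V_e^+$, and no edge of $G$ joins $V_e^-$ to $V_e^+$. We say that $e$ \emph{separates} $Q$ if $Q$ meets both $V_e^-$ and $V_e^+$. Every edge of $\cT$ separates $V$.

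Let $Q$ be a connected set. A subset $C\subseteq Q$ is a \emph{connector} of $Q$ if any two vertices of $Q$ are joined by a path whose inner vertices lie in $C$. If $Q$ is a clique, every subset is a connector. Otherwise the connectors are the connected dominating sets of $G[Q]$; these also govern a local $\mathrm v$-number of binomial edge ideals \cite{JS}. We put
\[
D(Q)=(z_C: C\text{ is a connector of }Q)\subseteq R,
\]
and for arbitrary $U\subseteq V$ we let $D(U)$ be the product of the ideals $D(Q)$ over the components $Q$ of $U$. The next lemma is a clique tree version of the familiar description of connected dominating sets as transversals of separators.

\begin{Lemma}\label{connector}
Let $G$ be a connected chordal graph with clique tree $\cT$, and let $Q$ be a connected set. A subset $C\subseteq Q$ is a connector of $Q$ if and only if it meets $\Sigma_e$ for every edge $e$ that separates $Q$. In particular $D(V)=\bigcap_e\pp_{\Sigma_e}$.
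\end{Lemma}

\begin{proof}
A path from $V_e^-$ to $V_e^+$ has an inner vertex in $\Sigma_e$, so the condition is necessary. Conversely, let $a,b\in Q$ be nonadjacent, and let $e_1,\ldots,e_s$ be the shortest path in $\cT$ from $\cT_a$ to $\cT_b$. Each $e_i$ separates $Q$, so we may choose $c_i\in C\cap\Sigma_{e_i}$. Consecutive terms of $a,c_1,\ldots,c_s,b$ lie in a common node, so they are equal or adjacent.
\end{proof}

The unit ideal has regularity $0$. We use the following facts; (R1)--(R4) are standard, see \cite{HH,P}.
\begin{enumerate}
\item[(R1)] If $0\to M'\to M\to M''\to0$ is exact, then $\reg M\le\max\{\reg M',\reg M''\}$ and $\reg M'\le\max\{\reg M,\reg M''+1\}$. If $0\to M_p\to\cdots\to M_0\to M\to0$ is exact, then $\reg M\le\max_i(\reg M_i-i)$.
\item[(R2)] Regularity is additive on tensor products over $\KK$. In particular, it is unchanged by adjoining variables that act freely or act as zero. If $I,I'\subseteq R$ are monomial ideals generated in disjoint sets of variables, then $I\cap I'=II'$, and $\Tor^R(II',\KK)\cong\Tor^R(I,\KK)\otimes_\KK\Tor^R(I',\KK)$ naturally in $I$ and $I'$.
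\item[(R3)] The regularity of the quotient by a monomial ideal does not increase if one keeps only those generators that involve a prescribed set of variables and no others.
\item[(R4)] (Terai) For nonempty $A_1,\ldots,A_m\subseteq V$ we have $\reg\bigcap_i\pp_{A_i}=\pd R/(z_{A_1},\ldots,z_{A_m})$.
\item[(R5)] If $H$ is an induced subgraph of $G$, then $\reg S/J_H\le\reg S/J_G$ \cite[Corollary~2.2]{MM}. If $G$ is complete and $n\ge2$, then $\reg S/J_G=1$ \cite{SK}.
\item[(R6)] For the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$, the ideal $\ini(J_G)$ is generated by the monomials $x_iy_j\prod_{l>j}x_l\prod_{l<i}y_l$. Here $i<j$, and $l$ runs through the inner vertices of a path from $i$ to $j$ that has no inner vertex between $i$ and $j$ \cite[Theorem~2.1]{HHHKR}. Since this ideal is squarefree, $\reg S/J_G=\reg S/\ini(J_G)$ \cite[Corollary~2.7]{CV}.
\end{enumerate}
By Lemma \ref{connector} and (R4), applied with clique trees of the components of $G[U]$, a chordal graph $G$ satisfies
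\begin{equation}\label{eq:dual}
\reg D(U)=\pd R/M_{G[U]}\qquad\text{for all }U\subseteq V.
\end{equation}

\section{Regularity of chordal graphs}\label{main}

We start with the lower bound in \eqref{eq:intro}. The following lemma is an algebraic form of the known relation between independence complexes of bipartite graphs and suspensions; compare \cite{DK}.

\begin{Lemma}\label{koszul}
Let $P_1,\ldots,P_m$ be nonzero squarefree monomial ideals in a polynomial ring $\KK[X]$, and let $L=\sum_iy_iP_i\subseteq\KK[X,y_1,\ldots,y_m]$. Then
\[
\reg\KK[X,y_1,\ldots,y_m]/L=\max_{E\subseteq\{1,\ldots,m\}}\reg\bigcap_{i\in E}P_i .
\]
\end{Lemma}

\begin{proof}
Write $M=\KK[X,y_1,\ldots,y_m]/L$. Its Betti numbers lie in squarefree multidegrees, so we fix a squarefree $y$-multidegree with support $E$. In this multidegree, the Koszul complex of $M$ on $y_1,\ldots,y_m$ is a complex of $\KK[X]$-modules. It has one summand $\KK[X]/\sum_{i\in E'}P_i$ for each $E'\subseteq E$, placed in homological degree $|E\setminus E'|$. Its strand at a monomial $u\in\KK[X]$ is the augmented cochain complex of the simplex on $\{i\in E:u\notin P_i\}$, which is exact unless this set is empty. Hence the only homology is $\bigcap_{i\in E}P_i$, in homological degree $|E|$.

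Now tensor with the Koszul complex on $X$. We find that the part of $\Tor_{j+|E|}(M,\KK)$ of $y$-multidegree $E$ and total degree $d+|E|$ is $\Tor_j(\bigcap_{i\in E}P_i,\KK)_d$.
\end{proof}

The device of labeling the vertices suitably and restricting the initial ideal, used in the next proof, appears in \cite{L1}.

\begin{Proposition}\label{lower}
If $G$ is chordal and $U\subseteq V$, then $\reg S/J_G\ge k(U)+\reg D(U)$.
\end{Proposition}

\begin{proof}
By (R2) and (R5) we may assume that $U=V$ and that $G$ is connected and not complete. Label the vertices so that the free ones are $1,\ldots,t$, where $t\ge2$, and put $X=\{t+1,\ldots,n\}$. For $2\le b\le t$, let $P_b$ be generated by the monomials $\prod_{c\in C}x_c$, where $C\subseteq X$ contains the inner vertices of a path from $1$ to $b$. By (R6), the generators of $\ini(J_G)$ in the variables $x_1,y_2,\ldots,y_t$ and $x_c$ $(c\in X)$ generate the ideal $x_1L$, where $L=\sum_by_bP_b$.

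For each edge $e$ of a clique tree, both $V_e^-$ and $V_e^+$ contain a free vertex. So by Lemma \ref{connector}, a set $C\subseteq X$ joins $1$ to every $b$ if and only if it is a connector of $V$. Minimal connectors lie in $X$, and hence $\bigcap_bP_b$ is $D(V)$ with the variables renamed. Now (R6), (R3) and Lemma \ref{koszul} give
\[
\reg S/J_G\ge\reg S/x_1L=1+\reg S/L\ge1+\reg D(V).\qedhere
\]
\end{proof}

For the upper bound we need a class of modules that is suited to induction. Give $S$ the $\ZZ^n$-grading in which $x_v$ and $y_v$ have the $v$-th unit vector as their degree.

\begin{Definition}\label{weights}
Let $\cA$ be a family of nonempty cliques of $G$. A subset of $V$ is \emph{$\cA$-admissible} if it meets every member of $\cA$. Let $N(G,\cA)$ be the submodule of $S/J_G$ spanned by the multigraded components whose degree has $\cA$-admissible support.

For a connected set $Q$, let $\cA_Q$ consist of the members of $\cA$ that meet $Q$, and put
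\[
D_\cA(Q)=(z_C: C\text{ is an $\cA_Q$-admissible connector of }Q).
\]
We call $Q$ \emph{exceptional} if $|Q|=1$ or $D_\cA(Q)=\pp_Q$. The \emph{weight} of $Q$ is
\[
w_\cA(Q)=\begin{cases}\reg D_\cA(Q)&\text{if $Q$ is exceptional},\\ 1+\reg D_\cA(Q)&\text{otherwise}.\end{cases}
\]
The weight $w_\cA(U)$ of any $U\subseteq V$ is the sum of the weights of its components. Finally, $\mu(G,\cA)$ is the largest weight of an $\cA$-admissible set.
\end{Definition}

A clique meets at most one component of a given set $U$. If $a,b\in Q$ are nonadjacent, then $\{a\}$ is not a connector of $Q$; so exceptional sets are cliques. We also note that $w_\cA(Q)\ge1$ whenever $|Q|\ge2$. For $\cA=\emptyset$ only single vertices are exceptional, and therefore
\begin{equation}\label{eq:empty}
N(G,\emptyset)=S/J_G,\qquad\mu(G,\emptyset)=\max_{U\subseteq V}\{k(U)+\reg D(U)\}.
\end{equation}

\begin{Lemma}\label{complete}
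If $G$ is complete, then $\reg N(G,\cA)\le w_\cA(V)$.
\end{Lemma}

\begin{proof}
Here $D_\cA(V)=\bigcap_{A\in\cA}\pp_A$. If $V$ is exceptional, then either $n=1$, $\cA=\emptyset$ and $N(G,\cA)=S$, or $w_\cA(V)=1$ and $N(G,\cA)$ is the graded maximal ideal of $S/J_G$. In both cases the claim follows from (R1) and (R5). It remains to prove that $\reg N(G,\cA)\le1+\reg D_\cA(V)$.

For $B\subseteq V$ put $N_B(G)=N(G,\{\{v\}:v\in B\})$. For $v\in B$ there is an exact sequence
\[
0\longrightarrow N_B(G)\longrightarrow N_{B\setminus\{v\}}(G)\longrightarrow N_{B\setminus\{v\}}(G-v)\longrightarrow0 .
\]
Induction on $|B|$, starting from (R5), shows that $\reg N_B(G)\le|B|+1$.

Take the minimal multigraded free resolution of $D_\cA(V)$. Its generators have squarefree degrees, which we identify with subsets of $V$. The entries of its differentials have the form $\lambda z_B/z_{B'}$ with $B'\subseteq B$ and $\lambda\in\KK$. Replace each summand $R(-B)$ by $N_B(G)$, and each such entry by $\lambda$ times the inclusion $N_B(G)\subseteq N_{B'}(G)$. In multidegree $a$, the new complex is the degree $a$ part of the old one tensored with $(S/J_G)_a$. So it is a resolution of $N(G,\cA)$. A summand in homological degree $i$ has $|B|-i\le\reg D_\cA(V)$, and (R1) finishes the proof.
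\end{proof}

In the induction we will add a separator $\Sigma_e$ to $\cA$. This may raise the weight of a set that has vertices on only one side of $\Sigma_e$, so the edge $e$ has to be chosen with care. The next three lemmata prepare this choice.

Until the end of Proposition \ref{safe}, fix a connected chordal graph $G$ that is not complete, a clique tree $\cT$, and a family $\cA$. For each $A\in\cA$ choose a node $o(A)\supseteq A$. We write $w=w_\cA$ and $\mu=\mu(G,\cA)$. For an edge $e$ and a node $F$ we write
\[
w_e=w_{\cA\cup\{\Sigma_e\}},\qquad D_e=D_{\cA\cup\{\Sigma_e\}},\qquad D_F=D_{\cA\cup\{F\}}.
\]

\begin{Definition}
An \emph{open pair} $(e,U)$ consists of a directed edge $e$ of $\cT$ and an $(\cA\cup\{\Sigma_e\})$-admissible set $U$, such that $w_e(U)>\mu$ and the component $Q$ of $U$ that meets $\Sigma_e$ is disjoint from $V_e^+$. We call $Q$ the \emph{end} of the pair, and $\Phi=\cT(Q)\cap\cT_e^+$ its \emph{front}. The pair is \emph{minimal} if $|Q|$ is smallest among the open pairs with the same directed edge.
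\end{Definition}

The front is a subtree containing the head of $e$. Since $Q\cap V_e^+=\emptyset$, every node $F\in\Phi$ satisfies
\begin{equation}\label{eq:front}
\emptyset\ne U\cap F=Q\cap F\subseteq\Sigma_e .
\end{equation}
In particular $D_F(Q)\subseteq D_e(Q)$. The components $P\neq Q$ of $U$ have $w_e(P)=w(P)$, while $w(U)\le\mu<w_e(U)$. Hence
\begin{equation}\label{eq:differ}
D_e(Q)\neq D_\cA(Q).
\end{equation}

\begin{Lemma}\label{minimal}
Let $(e,U)$ be a minimal open pair with end $Q$ and front $\Phi$, and put $h=\reg D_e(Q)$.
\begin{enumerate}
\item[(a)] No node $o(A)$ with $A\in\cA$ lies in $\Phi$.
\item[(b)] If $Q\subseteq\Sigma_e$, then $\cA_Q=\emptyset$, $D_e(Q)=\pp_Q$ and $w_e(Q)=1$.
\item[(c)] For every $F\in\Phi$ and every $i$, the natural map
\[
\Tor_i^R(D_F(Q),\KK)_{i+h}\longrightarrow\Tor_i^R(D_e(Q),\KK)_{i+h}
\]
is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
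By \eqref{eq:differ}, no $A\in\cA_Q$ satisfies $A\cap Q\subseteq\Sigma_e$. Together with \eqref{eq:front} and the admissibility of $U$, this gives (a). It also gives $\cA_Q=\emptyset$ in (b), and the rest of (b) follows because $Q$ is then a clique.

(c) Put $Q_0=Q\setminus F$. The quotient $M=D_e(Q)/D_F(Q)$ is the ideal of $R/\pp_{Q\cap F}$ generated by those $z_C\in D_e(Q)$ with $C\subseteq Q_0$. It suffices to show that $M=0$ or $\reg M<h$. Suppose that $M\ne0$ and $\reg M\ge h$.

Then $Q_0$ contains a connector of $Q$ that meets $\Sigma_e$ and all members of $\cA_Q$. So $Q_0$ is connected, meets $\Sigma_e$, and has $\cA_{Q_0}=\cA_Q$. A connector of $Q$ contained in $Q_0$ is a connector of $Q_0$. Conversely, a connector of $Q_0$ that meets $\Sigma_e$ is a connector of $Q$, because $Q\setminus Q_0$ lies in the clique $\Sigma_e$. Thus $M$ and $D_e(Q_0)$ have the same generators, and $\reg D_e(Q_0)\ge h$.

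If $Q_0$ is exceptional for $\cA\cup\{\Sigma_e\}$, then $Q_0\subseteq\Sigma_e$. In that case $Q\subseteq\Sigma_e$, and $Q$ is exceptional too by (b). It follows that $w_e(Q_0)\ge w_e(Q)$ in every case. So $(e,U\setminus F)$ is an open pair with the smaller end $Q_0$, a contradiction.
\end{proof}

We next show that the weight of an end is retained when something is attached to its front.

\begin{Lemma}\label{glue}
Let $(e,U)$ be a minimal open pair with end $Q$.
\begin{enumerate}
\item[(a)] If $u\in V_e^+$ has a neighbor in $Q$ and lies in no member of $\cA$, then $w(Q\cup\{u\})\ge w_e(Q)$.
\item[(b)] Let $(e',U')$ be a minimal open pair with end $Q'$, and suppose that
\begin{equation}\label{eq:facing}
Q'\subseteq V_e^+,\qquad Q\subseteq V_{e'}^+,\qquad\cT(Q)\cap\cT(Q')\ne\emptyset .
\end{equation}
Then there is a connected set $Q^*\subseteq Q\cup Q'$ that meets every member of $\cA_Q\cup\cA_{Q'}$ and satisfies $w(Q^*)\ge w_e(Q)+w_{e'}(Q')-1$.
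\end{enumerate}
\end{Lemma}

\begin{proof}
Put $h=\reg D_e(Q)$. We first claim that if $Q\nsubseteq\Sigma_e$ and $P\subseteq V_e^+$ is a connected set with a neighbor in $Q$, then $Q\cup P$ is not a clique and
\begin{equation}\label{eq:upper}
D_\cA(Q\cup P)\subseteq D_e(Q).
\end{equation}
Indeed, $e$ separates $Q\cup P$, so this set is not a clique. Let $C$ be an $\cA_{Q\cup P}$-admissible connector of $Q\cup P$. Let $f$ be either $e$ or an edge that separates $Q$. Then $f$ separates $Q\cup P$, so $C$ meets $\Sigma_f$. Since $Q\cap V_e^+=\emptyset$, the edge $f$ does not lie in $\cT_e^+$, and therefore $\Sigma_f\cap P=\emptyset$. By Lemma \ref{connector}, $C\cap Q$ is a connector of $Q$ that meets $\Sigma_e$. If $A\in\cA_Q$, then $o(A)\in\cT(Q)$, and so $o(A)\in\cT_e^-$ by Lemma \ref{minimal}(a). Hence $A\cap P=\emptyset$, and $C\cap Q$ meets $A$. This proves the claim.

(a) If $Q\subseteq\Sigma_e$, then $w_e(Q)=1\le w(Q\cup\{u\})$. Otherwise choose $F\in\cT(Q)\cap\cT_u$; this node lies in the front. A connector of $Q$ that meets $F$ is a connector of $Q\cup\{u\}$. With \eqref{eq:upper} we get
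\[
D_F(Q)\subseteq D_\cA(Q\cup\{u\})\subseteq D_e(Q).
\]
By Lemma \ref{minimal}(c), the composite induces a nonzero map on $\Tor_i(-,\KK)_{i+h}$ for some $i$. So the middle ideal has regularity at least $h$. Since $Q\cup\{u\}$ is not a clique, its weight is at least $1+h\ge w_e(Q)$.

(b) If $Q'\subseteq\Sigma_{e'}$, then $\cA_{Q'}=\emptyset$ and $w_{e'}(Q')=1$ by Lemma \ref{minimal}(b). By (a) we may then take $Q^*=Q\cup\{u\}$, where $u\in Q'$ has a neighbor in $Q$. The case $Q\subseteq\Sigma_e$ is symmetric.

In the remaining case take $Q^*=Q\cup Q'$, put $h'=\reg D_{e'}(Q')$, and choose $F\in\cT(Q)\cap\cT(Q')$. This node lies in both fronts, and $Q\cap Q'=\emptyset$. If connectors of $Q$ and of $Q'$ both meet the clique $F$, then their union is a connector of $Q^*$. Applying \eqref{eq:upper} to both pairs, we obtain
\[
D_F(Q)\,D_F(Q')\subseteq D_\cA(Q^*)\subseteq D_e(Q)\cap D_{e'}(Q')=D_e(Q)\,D_{e'}(Q').
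\]
By Lemma \ref{minimal}(c) and (R2), the composite induces a nonzero map on $\Tor_i(-,\KK)_{i+h+h'}$ for some $i$. Hence $\reg D_\cA(Q^*)\ge h+h'$. As $Q^*$ is not a clique, we conclude that $w(Q^*)\ge1+h+h'\ge w_e(Q)+w_{e'}(Q')-1$.
\end{proof}

\begin{Lemma}\label{exchange}
\begin{enumerate}
\item[(a)] The front of a minimal open pair contains no leaf of $\cT$.
\item[(b)] No two minimal open pairs satisfy \eqref{eq:facing}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose that a leaf $F$ lies in the front of $(e,U)$, and let $u\in F$ be a free vertex. Then $u\in V_e^+$, so $u\notin U$ by \eqref{eq:front}. By Lemma \ref{minimal}(a), $u$ lies in no member of $\cA$. The neighbors of $u$ in $U$ form the nonempty subset $U\cap F$ of the end. Lemma \ref{glue}(a) now gives $w(U\cup\{u\})\ge w_e(U)>\mu$, which is impossible.

(b) Suppose that $(e,U)$ and $(e',U')$ satisfy \eqref{eq:facing}, and take $Q^*$ as in Lemma \ref{glue}(b). The subtree $Z=\cT(Q)\cap\cT(Q')$ lies in both fronts. Call the components of $\cT-Z$ \emph{branches}. No branch meets both $\cT(Q)$ and $\cT(Q')$, for otherwise its node adjacent to $Z$ would belong to $Z$. Color a branch red if it misses $\cT(Q')$, and blue otherwise. Thus blue branches miss $\cT(Q)$.

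If $P$ is a component of $U\setminus Q$ or of $U'\setminus Q'$, then $\cT(P)$ avoids $Z$. So it lies in one branch, and we give $P$ the color of that branch. Let $U_1$ be the union of $Q^*$, the red components of $U\setminus Q$ and the blue components of $U'\setminus Q'$. Let $U_2$ be the union of the blue components of $U\setminus Q$ and the red components of $U'\setminus Q'$. In each union the listed sets have pairwise disjoint subtrees, so they are its components. Therefore
\[
w(U_1)+w(U_2)\ge w_e(U)+w_{e'}(U')-1\ge2\mu+1 .
\]

It remains to see that $U_1$ and $U_2$ are $\cA$-admissible, since this contradicts the definition of $\mu$. Let $A\in\cA$, and let $P$ and $P'$ be the components of $U$ and $U'$ that meet $A$. The node $o(A)$ lies in $\cT(P)\cap\cT(P')$, and by Lemma \ref{minimal}(a) it lies in a branch. If this branch is red, then $P=Q$ or $P$ is red, so $U_1$ meets $A$. Moreover $P'\ne Q'$ and $P'$ is red, so $U_2$ meets $A$. If the branch is blue, then $P'=Q'$ or $P'$ is blue, while $P\ne Q$ and $P$ is blue. Again $U_1$ and $U_2$ both meet $A$.
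\end{proof}

A covering argument on the tree now produces the edge we need.

\begin{Proposition}\label{safe}
There is an edge $e$ of $\cT$ with $\mu(G,\cA\cup\{\Sigma_e\})\le\mu(G,\cA)$.
\end{Proposition}

\begin{proof}
Suppose not. Then for each edge $e$ some $(\cA\cup\{\Sigma_e\})$-admissible set $U$ has $w_e(U)>\mu$. The edge $e$ does not separate the component of $U$ that meets $\Sigma_e$, since otherwise $w_e(U)=w(U)$ by Lemma \ref{connector}. So $e$ can be directed to make $(e,U)$ an open pair. For each edge $e$, fix such a direction and a minimal open pair, with end $Q_e$ and front $\Phi_e$.

An \emph{arrow} is a pair $(e,g)$, where $g$ is either $e$ or an edge of $\Phi_e$, directed away from the tail of $e$. Its \emph{shaft} is $g$, and its \emph{tip} is the subtree $\Phi_e\cap\cT_g^+$. The arrow \emph{covers} its shaft and the edges of its tip. The arrows $(e,e)$ cover all edges of $\cT$. Among all sets of arrows with this property, choose one for which the sum of the numbers of edges covered by its members is smallest.

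The shaft of a chosen arrow $(e,g)$ is covered by no other chosen arrow. Otherwise we could replace $(e,g)$ by the arrows $(e,g_1),\ldots,(e,g_s)$, where the $g_i$ are the edges of its tip at the head of $g$, and the sum would decrease. In particular, the chosen arrows have distinct shafts and their tips contain none of these shafts.

Delete these shafts from $\cT$. The resulting components are the vertices of a tree whose edges are the directed shafts. This tree has a sink $W$, that is, a component into which all incident shafts point. Each tip lies in the component into which its shaft points. Hence the tips of the chosen arrows that point into $W$ lie in $W$, and together they contain all its nodes and edges.

If only one chosen arrow $(e,g)$ points into $W$, then $\cT_g^+=W\subseteq\Phi_e$. So $\Phi_e$ contains a leaf of $\cT$, contrary to Lemma \ref{exchange}(a). Otherwise, since $W$ is connected, two such arrows $(e,g)$ and $(e',g')$ have tips with a common node. Then $\cT(Q_e)\cap\cT(Q_{e'})\ne\emptyset$. Also
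\[
\cT(Q_e)\subseteq\cT_g^-\cup W\subseteq\cT_{g'}^+\subseteq\cT_{e'}^+,
\]
so $Q_e\subseteq V_{e'}^+$, and by symmetry $Q_{e'}\subseteq V_e^+$. This contradicts Lemma \ref{exchange}(b).
\end{proof}

We can now prove our main result. The step that merges two maximal cliques is in the spirit of the decompositions used in \cite{EHH,O,RSK1}.

\begin{Theorem}\label{principal}
Let $G$ be a chordal graph. Then, over every field,
\[
\reg S/J_G=\max_{U\subseteq V}\{k(U)+\reg D(U)\}=\max_H\{k(H)+\pd R/M_H\},
\]
where $H$ runs through the induced subgraphs of $G$.
\end{Theorem}

\begin{proof}
By \eqref{eq:dual}, \eqref{eq:empty} and Proposition \ref{lower}, it is enough to show that
\begin{equation}\label{eq:goal}
\reg N(G,\cA)\le\mu(G,\cA)
\end{equation}
for every chordal graph $G$ and every family $\cA$ of nonempty cliques. We use induction on $n$ and, for fixed $n$, on $c(G)$. Complete graphs are covered by Lemma \ref{complete}. If $G$ is disconnected, then $N(G,\cA)$ is the tensor product of the corresponding modules for the components, and both sides of \eqref{eq:goal} are additive. So let $G$ be connected and not complete.

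Choose $e$ as in Proposition \ref{safe}, and put $\cA'=\cA\cup\{\Sigma_e\}$. Consider the exact sequence
\[
0\longrightarrow N(G,\cA')\longrightarrow N(G,\cA)\longrightarrow N''\longrightarrow0 .
\]
If some member of $\cA$ lies in $\Sigma_e$, then $N''=0$. Otherwise $N''=N(G-\Sigma_e,\cA'')$, where $\cA''=\{A\setminus\Sigma_e:A\in\cA\}$. An $\cA''$-admissible subset of $V\setminus\Sigma_e$ is $\cA$-admissible and has the same weight for both families. So $\reg N''\le\mu(G,\cA)$ by induction.

Let $G'$ arise from $G$ by making the union of the two end nodes of $e$ into a clique. Contracting $e$ in $\cT$ gives a clique tree of $G'$. Thus $G'$ is chordal and $c(G')=c(G)-1$. If $\{a,b\}$ is a new edge and $s\in\Sigma_e$, then $s$ is adjacent in $G$ to both $a$ and $b$. Hence
\[
x_sf_{ab}=x_af_{sb}+x_bf_{as}\in J_G\qquad\text{and}\qquad y_sf_{ab}=y_af_{sb}+y_bf_{as}\in J_G .
\]
So $J_G$ and $J_{G'}$ agree in every multidegree whose support meets $\Sigma_e$, and $N(G,\cA')\cong N(G',\cA')$.

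A set $U$ that meets $\Sigma_e$ has the same components in $G$ and in $G'$. For $f\ne e$, the sets $\Sigma_f$ and $V_f^\pm$ are unchanged by the contraction. By Lemma \ref{connector}, the ideals $D_{\cA'}(Q)$ of the components of $U$ are therefore the same in both graphs. By induction and the choice of $e$,
\[
\reg N(G,\cA')=\reg N(G',\cA')\le\mu(G',\cA')=\mu(G,\cA')\le\mu(G,\cA).
\]
Now \eqref{eq:goal} follows from (R1).
\end{proof}

Chordality cannot be dropped. The cycle $C_m$ with $m\ge4$ has $\reg S/J_{C_m}=m-2$ \cite{ZZ}. Its connectors have at least $m-2$ elements, and its minimal separators are the pairs of nonadjacent vertices, so both maxima in Theorem \ref{principal} are at least $m-1$. Disconnected subgraphs are needed as well. For the cone over $t\ge3$ disjoint edges, connected sets give at most $2$, while deleting the apex gives $t$.

A cut vertex of a component lies in each of its connectors. Hence for every chordal graph $G$ and every induced subgraph $H$,
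\begin{equation}\label{eq:cut}
\reg S/J_G\ge k(H)+\cut(H).
\end{equation}
Theorem \ref{principal} also explains the bound $c(G)$ of \cite{RSK1} and decides when it is attained. Recall that a \emph{block graph} is a chordal graph in which any two maximal cliques share at most one vertex. It is claw-free exactly when no vertex lies in three maximal cliques.

\begin{Corollary}\label{equality}
Let $G$ be a chordal graph. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\reg S/J_G=c(G)$.
\item[(b)] Some induced subgraph of $G$ is a claw-free block graph with no isolated vertices and with $c(G)$ maximal cliques.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $H$ attain the maximum in Theorem \ref{principal}; we may assume that it has no isolated vertices. Choose clique trees for its components. They have $c(H)-k(H)$ edges in total, and $M_H$ is generated by the corresponding monomials $z_{\Sigma_e}$. The Taylor resolution gives
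\[
\reg S/J_G=k(H)+\pd R/M_H\le c(H)\le c(G),
\]
where the last inequality is \cite[Lemma~3.3]{RSK1}.

Assume (a). Then $c(H)=c(G)$, and the last differential of the Taylor resolution has no unit entry. So each $\Sigma_e$ contains a vertex $v_e$ that lies in no other $\Sigma_f$. Thus $v_e$ lies only in the two end nodes of $e$. Let $H'$ be induced on the vertices $v_e$ and the free vertices of $H$. Every maximal clique of $H$ keeps at least two vertices in $H'$. Any two of the resulting cliques share at most one vertex, and no vertex lies in three of them. Hence $H'$ is as in (b).

Conversely, if $H'$ is as in (b), then each of its cut vertices lies in exactly two maximal cliques. So $k(H')+\cut(H')=c(H')=c(G)$, and (a) follows from \eqref{eq:cut}.
\end{proof}

\section{Strongly chordal graphs and split graphs}\label{classes}

We now ask when the bound \eqref{eq:cut} gives the exact value. Write $N[i]$ for the set consisting of $i$ and its neighbors. Following Farber \cite{F}, a graph is \emph{strongly chordal} if its vertices can be ordered so that
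\begin{equation}\label{eq:strong}
i<j,\quad v<u,\quad v,u\in N[i],\quad v\in N[j]\qquad\Longrightarrow\qquad u\in N[j].
\end{equation}
Such graphs are chordal, and their induced subgraphs are strongly chordal. The next lemma also follows from the work of Van Tuyl and Villarreal \cite{VV} on clutters with the free vertex property. We include a short proof.

\begin{Lemma}\label{nested}
Let $\cH$ be a family of nonempty subsets of an ordered set $X\subseteq V$. Suppose that for each $v\in X$ the sets $\{u\in A:u\ge v\}$, with $v\in A\in\cH$, form a chain under inclusion. Then the regularity of $I=\bigcap_{A\in\cH}\pp_A$ is the largest degree of a minimal generator of $I$.
\end{Lemma}

\begin{proof}
The hypothesis passes to subfamilies and to traces on subsets of $X$. We use induction on $|X|$, the case $\cH=\emptyset$ being trivial. Let $v$ be the first element of $X$; we may assume that it lies in some member of $\cH$. The members containing $v$ form a chain. Discarding all of them except the smallest one, $A$, does not change $I$. Put
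\[
I_1=\bigcap_{B\in\cH}\pp_{B\setminus\{v\}},\qquad I_2=\bigcap_{B\in\cH\setminus\{A\}}\pp_{B\setminus A}.
\]
Either ideal may be zero. The minimal generators of $I$ are those of $I_1$ together with $z_v$ times those of $I_2$. Moreover, $I/I_1$ is the ideal generated by $z_vI_2$ in $R/\pp_{A\setminus\{v\}}$. By (R1) and (R2) we have $\reg I\le\max\{\reg I_1,1+\reg I_2\}$, where zero ideals are omitted. By induction, this maximum is the degree of a minimal generator of $I$. The opposite inequality holds for every ideal.
\end{proof}

\begin{Theorem}\label{strongly}
Let $G$ be a strongly chordal graph. Then
\[
\reg S/J_G=\max_H\{k(H)+\cut(H)\},
\]
where $H$ runs through the induced subgraphs of $G$. In particular, the regularity does not depend on the field.
\end{Theorem}

\begin{proof}
In view of \eqref{eq:cut} and Theorem \ref{principal}, it suffices to prove the following. Every connected set $Q$ with $|Q|\ge2$ contains a connected set $Q_1$ with $|Q_1|\ge2$ and $\cut(G[Q_1])\ge\reg D(Q)$. We may assume that $Q=V$ and that $G$ is not complete.

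By \eqref{eq:strong}, for fixed $v$ the sets $\{u\in N[i]:u\ge v\}$ with $v\in N[i]$ increase with $i$. A maximal clique is the intersection of the sets $N[i]$ over its vertices $i$, so each $\Sigma_e$ is an intersection of such sets as well. Hence the family of all $\Sigma_e$ satisfies the hypothesis of Lemma \ref{nested}. Thus $\reg D(V)=|C|$ for some minimal connector $C$ of $V$.

Let $Q_1$ consist of $C$ and all free vertices of $G$. It is connected, because $C$ is a connector. Let $c\in C$. By minimality, $C\cap\Sigma_e=\{c\}$ for some edge $e$, and then $Q_1\cap\Sigma_e=\{c\}$. Both $V_e^-$ and $V_e^+$ contain free vertices, so $c$ is a cut vertex of $G[Q_1]$.
\end{proof}

Interval graphs are strongly chordal \cite{F}. For them we obtain the following extension of the formulas for closed graphs \cite{EZ} and strongly interval graphs \cite{RSK1}.

\begin{Corollary}\label{interval}
If $G$ is an interval graph, then $\reg S/J_G$ is the largest number of edges of an induced subgraph of $G$ that is a disjoint union of paths.
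\end{Corollary}

\begin{proof}
A disjoint union of paths $H$ has $k(H)+\cut(H)$ edges. So by Theorem \ref{strongly} it is enough to show that a connected interval graph $H$ with at least two vertices has an induced path of length at least $1+\cut(H)$. This is clear if $H$ is complete. Otherwise $H$ has a clique tree that is a path \cite{GH}. By Lemma \ref{connector}, each cut vertex $c$ satisfies $\Sigma_e=\{c\}$ for some edge $e$. A shortest path between free vertices of the two leaves therefore has every cut vertex as an inner vertex.
\end{proof}

We finish by showing that no field-independent formula covers all chordal graphs. A \emph{split graph} is a graph whose vertex set is the disjoint union of a clique $X$ and an independent set $Y$. Split graphs are chordal. Let $B$ be the bipartite graph formed by the edges between $X$ and $Y$, and let $I(B)=(z_iz_j:\{i,j\}\in E(B))$ be its monomial edge ideal.

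\begin{Theorem}\label{split}
If $G$ is a connected split graph that is not complete, then
\[
\reg S/J_G=1+\reg R/I(B).
\]
\end{Theorem}

\begin{proof}
For $j\in Y$, let $A_j\subseteq X$ be the set of neighbors of $j$. Lemma \ref{koszul} gives
\begin{equation}\label{eq:bip}
\reg R/I(B)=\max_{E\subseteq Y}\ \reg\bigcap_{j\in E}\pp_{A_j}.
\end{equation}
Every edge of $G$ meets $X$, so a set $U$ has at most one component $Q$ with $|Q|\ge2$. If $Q$ is a clique, then $D(Q)=R$. Otherwise every $j\in Q\cap Y$ has a nonneighbor in $Q$. It follows that a subset of $Q$ is a connector exactly when it meets $A_j$ for all $j\in Q\cap Y$. So
\[
D(Q)=\bigcap_{j\in Q\cap Y}\pp_{A_j\cap Q}.
\]
By Lemma \ref{koszul} and (R3) we get $\reg D(Q)\le\reg R/I(B[Q])\le\reg R/I(B)$. Theorem \ref{principal} now gives $\reg S/J_G\le1+\reg R/I(B)$.

For the opposite inequality, let $E\neq\emptyset$ attain the maximum in \eqref{eq:bip}, and put $Q=X\cup E$. If $Q$ is not a clique, then $\reg D(Q)=\reg R/I(B)$, and we apply Proposition \ref{lower}. If $Q$ is a clique, then $|E|=1$ and $\reg R/I(B)=1$. In this case an induced path of length two in $G$ gives $\reg S/J_G\ge2$.
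\end{proof}

Up to isolated vertices, every bipartite graph with an edge occurs as $B$ in Theorem \ref{split}. So the regularity problem for binomial edge ideals of chordal graphs contains the one for bipartite edge ideals. The following example adapts the known characteristic-dependent bipartite edge ideals; see \cite{DK,Ka}.

\begin{Example}\label{field}
Let $\Gamma$ be the six-vertex triangulation of the real projective plane, with vertex set $X$. Its minimal nonfaces are ten triples $A_1,\ldots,A_{10}$. Let $G$ be the split graph on $16$ vertices with clique $X$ and with ten independent vertices whose neighborhoods are $A_1,\ldots,A_{10}$. For $E\subseteq\{1,\ldots,10\}$, let $\Gamma_E\supseteq\Gamma$ be the simplicial complex on $X$ with minimal nonfaces $A_j$, $j\in E$. Theorem \ref{split}, \eqref{eq:bip}, (R4) and the Auslander--Buchsbaum formula give
\[
\reg S/J_G=7-\min_E\depth\KK[\Gamma_E].
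\]

Each $\Gamma_E$ is connected, so $\depth\KK[\Gamma_E]\ge2$. The $2$-skeleton of $\Gamma_E$ arises from $\Gamma$ by adding triangles only, because $\Gamma$ already contains all edges on $X$. Hence it is pure and its vertex links are connected. If $\chara\KK\ne2$, its first homology over $\KK$ vanishes, as that of $\Gamma$ does. It is then Cohen--Macaulay by Reisner's criterion, and so $\depth\KK[\Gamma_E]\ge3$; see \cite[Chapter~5]{BH}. Finally, $\depth\KK[\Gamma]$ is $2$ in characteristic $2$ and is $3$ otherwise. We conclude that
\[
\reg S/J_G=\begin{cases}5&\text{if }\chara\KK=2,\\4&\text{if }\chara\KK\ne2.\end{cases}
\]
In particular, Theorem \ref{strongly} does not extend to all chordal graphs.
\end{Example}

\end{document}
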